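\documentclass[12pt]{article}

\usepackage{a4wide,amsmath,amsthm,amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\O{{\mathcal O}}
\def\R{{\mathcal R}}
\def\W{{\mathcal W}}
\def\one{{\mathbf 1}}
\def\loc{{\rm loc}}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the algebraic Haag's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weiner proved that two algebraic QFT models with the Reeh-Schlieder,
Bisognano-Wichmann and split properties are equivalent as soon as some
unitary matches their local algebras along half of a spacelike
hyperplane. We give a short proof under the same hypotheses. The
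equivalence is read off from the limit, at spacelike infinity, of the
product of an observable of one model with an observable of the other.
Its unitarity comes from the fact that weak limits respect elementary
tensors. No natural cones, canonical type I factors or compactness
theorems for split inclusions are needed. The argument covers the
chiral conformal version as well.
\end{abstract}

\section{Introduction}

\subsection{Haag's theorem and its algebraic version}

In the quantum mechanics of finitely many particles one can fix the
observables at time zero and choose the Hamiltonian afterwards.
Relativistic quantum field theory (QFT) leaves no such freedom. By
Haag's theorem \cite{haag55,SW}, a field which is unitarily equivalent
to a free one at a single instant is itself free.

Weiner \cite{weiner} found a counterpart of this for nets of von Neumann
algebras. Suppose that a unitary $V$ carries the algebra of each
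double-cone based on a given spacelike half-hyperplane onto the
corresponding algebra of a second model. Then, under the axioms recalled
in section \ref{sec:prel}, the two models are equivalent. The difficulty
is that $V$ need not respect the vacuum or the spacetime symmetries, so
the equivalence $W$ has to be constructed. The purpose of this paper is
to construct it by elementary means.

\subsection{New vs.\ original proof}

The only earlier proof known to us is that of \cite[Thm.~4.2]{weiner}.
Let $\alpha_n$ and $\tilde\alpha_n$ be the actions, in the two models,
of a translation by $n$ steps into the half-hyperplane, and identify the
Hilbert spaces through $V$. Weiner composes one action with the inverse
of the other to get a sequence of automorphisms of a wedge algebra, and
shows that they move one vacuum state towards the other in norm. Using
the natural cone, he implements them by unitaries which converge on the
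vacuum vector. The main work, which fills \cite[Sect.~3]{weiner}, is
then to extract a strongly convergent subsequence. It extends a
compactness theorem of Doplicher and Longo \cite{DL}, through a spectral
analysis of density operators and a study of how the canonical type I
factor of a split inclusion depends on the vector. To apply the result
one also needs the factoriality of wedge algebras.

Here we do not approximate $W$ by unitaries at all. We define it by
\begin{equation}
\label{eq:intro}
\Lim\, \tilde\alpha_n(B)^*\alpha_n(A)
=\langle B\tilde\Omega,WA\Omega\rangle\,\one ,
\end{equation}
where $A,B$ are local observables of the two models,
$\Omega,\tilde\Omega$ are the vacua, and $\Lim$ is a weak limit along an
ultrafilter. The formula is symmetric in the two models and gives
$W\Omega=\tilde\Omega$ at once. What could go wrong is that a weak limit
of automorphisms need not be multiplicative. But the split property
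makes it multiplicative on pairs of observables in suitably {\it
separated} regions, and by the Reeh-Schlieder property such pairs are
enough. This observation replaces all of the machinery above.

Several ingredients are borrowed. The idea of translating out with one
model and back with the other is Weiner's. So are the use of triviality
at infinity to compare the vacua and the last step of the proof, in
which the Bisognano-Wichmann property recovers the Poincar\'e group.
Lemma \ref{lem:infinity} is the classical argument for clustering; see
\cite{haagbook}. The tensor product picture of the split property goes
back to \cite{buchholz,DL}, and its relation to compactness is studied
in \cite{DL,BDL}. Pointwise weak limits of vacuum preserving maps of a
net, and the contractions implementing such maps, are also familiar
tools; see e.g.\ \cite[Sect.~4]{BDG}. What we need of all this is proved
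below.

\subsection{Conformal QFT}

Weiner's motivation came from M\"obius covariant nets on the circle, for
which he proved a parallel result \cite[Thm.~5.1]{weiner}. Our
construction of $W$ applies to them without change, as we check in
section \ref{sec:conformal}.

\section{Preliminaries: axioms of algebraic QFT}
\label{sec:prel}

We work in the setting of \cite{weiner}, on Minkowski spacetime of
dimension $d+1\geq 2$. Let $K$ be a nonempty, bounded, connected and
simply connected open subset of a spacelike hyperplane. The {\bf
double-cone} $K^\diamond$ with {\bf base} $K$ is the interior of the
causal completion of $\overline K$. A model $(\A,U)$ consists of von
Neumann algebras $\A(\O)$ on a Hilbert space $\H$, one for each
double-cone $\O$, and a strongly continuous unitary representation $U$
of the connected Poincar\'e group. The algebra of any other open region
is generated by those of the double-cones inside it. The axioms are as
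follows.
\begin{itemize}
\item[(1)] {\bf Isotony.} If $\O_1\subset\O_2$, then
$\A(\O_1)\subset\A(\O_2)$.
\item[(2)] {\bf Locality.} Algebras of spacelike separated regions
commute.
\item[(3)] {\bf Covariance.} $U(g)\A(\O)U(g)^*=\A(g\O)$.
\item[(4)] {\bf Positivity of energy.} Translations in future timelike
directions have positive generators.
\item[(5)] {\bf Vacuum.} The translation invariant vectors are the
multiples of a unit vector $\Omega$, which is cyclic for
$\bigvee_\O\A(\O)$.
\item[(6)] {\bf Reeh-Schlieder property.} Each $\A(\O)\Omega$ is dense
in $\H$.
\item[(7)] {\bf Bisognano-Wichmann property.} For every wedge $\W$ one
has $\Delta^{it}_{\A(\W),\Omega}=U(\beta_\W(t))$. Here $\beta_\W$ is the
group of boosts of $\W$, in its usual model independent parametrization.
\item[(8)] {\bf Split property.} If $\O_1,\O_2$ are double-cones and
$\overline{\O_1}\subset\O_2$, there is a type I factor $\R$ with
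$\A(\O_1)\subset\R\subset\A(\O_2)$.
\end{itemize}

Fix a spacelike hyperplane $H$ and let $\D$ be the family of
double-cones with base in $H$. Every bounded region lies in a member of
$\D$, so
$$
\A_\loc:=\bigcup_{\O\in\D}\A(\O)
$$
is a $*$-algebra containing the algebras of all double-cones.

We recall the standard proof of {\bf irreducibility},
$\A_\loc'=\CC\one$. (Inner products are linear in the second variable.)
If $Z\in\A_\loc'$, $A\in\A_\loc$ and $P\geq0$ is one of the generators
in (4), then
$$
\langle Z^*\Omega,e^{itP}A\Omega\rangle
=\langle A^*\Omega,e^{-itP}Z\Omega\rangle\qquad(t\in\RR).
$$
The two sides have bounded holomorphic extensions to opposite
half-planes, so they are constant by Liouville's theorem. Thus $Z\Omega$
is invariant under timelike translations, and hence under all
translations. By (5), $Z\Omega=\lambda\Omega$ for some $\lambda\in\CC$,
and so $Z=\lambda\one$ on the dense subspace $\A_\loc\Omega$.

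Finally, fix a free ultrafilter on $\NN$. We write $\Lim$ for the limit
along it of a bounded sequence of numbers, or of operators in the weak
operator topology. This limit always exists. It is linear, ignores
finitely many terms, and commutes with taking adjoints and with
multiplication by a fixed operator. If the terms eventually belong to a
von Neumann algebra, so does the limit.

\section{On split inclusions}
\label{sec:split}

The split property will be used only through the following lemma.

\begin{lemma}
\label{lem:split}
For every $\O\in\D$ there is an $\O_1\in\D$ such that
$$
\Lim\,(X_nY_n)=(\Lim X_n)(\Lim Y_n)
$$
for all bounded sequences with $X_n\in\A(\O)$ and $Y_n\in\A(\O_1)$ for
large $n$.
\end{lemma}
\begin{proof}
Take $\O_1\in\D$ spacelike to a double-cone containing $\overline\O$. By
(8) and (2) there is a type I factor $\R$ with $\A(\O)\subset\R$ and
$\A(\O_1)\subset\R'$. Write $\H=\H_1\otimes\H_2$ so that
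$\R=\B(\H_1)\otimes\one$. For large $n$ we have $X_n=x_n\otimes\one$ and
$Y_n=\one\otimes y_n$, and
$$
\langle\xi_1\otimes\xi_2,\,X_nY_n(\eta_1\otimes\eta_2)\rangle
=\langle\xi_1,x_n\eta_1\rangle\,\langle\xi_2,y_n\eta_2\rangle .
$$
The claim follows, since $\Lim$ is multiplicative on numerical sequences
and product vectors span a dense subspace.
\end{proof}

\section{Equivalence of models}
\label{sec:main}

Let $H^+$ be an open half of $H$. Choose inertial coordinates
$x=(x_0,{\mathbf x})$ in which $H=\{x_0=0\}$ and
$H^+=\{x_0=0,\ x_1>0\}$, and let $\tau$ be the unit translation in the
direction of increasing $x_1$.

\begin{lemma}
\label{lem:infinity}
Let $\O\in\D$. If $Z_n$ is a bounded sequence and $Z_n\in\A(\tau^n\O)$
for large $n$, then $\Lim Z_n$ is a multiple of $\one$.
\end{lemma}
\begin{proof}
By locality, a given element of $\A_\loc$ commutes with $Z_n$ for large
$n$. Hence $\Lim Z_n\in\A_\loc'=\CC\one$.
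\end{proof}

\begin{theorem}[Weiner]
\label{thm:main}
Let $(\A,U)$ and $(\tilde\A,\tilde U)$ satisfy (1)--(8), with vacuum
vectors $\Omega$ and $\tilde\Omega$. Suppose that $V$ is a unitary with
$$
V\A(K^\diamond)V^*=\tilde\A(K^\diamond)
\qquad\text{for all bases } K\subset H^+ .
$$
Then there is a unitary $W$ such that $W\Omega=\tilde\Omega$,
$$
W\A(\O)W^*=\tilde\A(\O)\quad\text{and}\quad WU(g)W^*=\tilde U(g)
$$
for every double-cone $\O$ and every $g$ in the connected Poincar\'e
group.
\end{theorem}
\begin{proof}
Identify the Hilbert spaces so that $V=\one$. A high enough power of
$\tau$ moves any given base in $H$ into $H^+$, so for each $\O\in\D$
\begin{equation}
\label{eq:far}
\A(\tau^n\O)=\tilde\A(\tau^n\O)\qquad\text{for large } n.
\end{equation}
Put $\alpha_n:={\rm Ad}\,U(\tau^n)$,
$\tilde\alpha_n:={\rm Ad}\,\tilde U(\tau^n)$ and
$$
\gamma_n:=\tilde\alpha_n^{-1}\circ\alpha_n,\qquad
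\gamma(A):=\Lim\gamma_n(A)\quad(A\in\A_\loc).
$$
By (\ref{eq:far}) and covariance, $\gamma_n(\A(\O))=\tilde\A(\O)$ for
large $n$. Hence $\gamma$ maps $\A(\O)$ into $\tilde\A(\O)$ for each
$\O\in\D$. It also preserves $\one$ and adjoints.

\medskip\noindent
{\it Step 1: definition of $W$.}
Let $A\in\A_\loc$ and $B\in\tilde\A_\loc$. They are localized in a
common $\O\in\D$, so by (\ref{eq:far}) and Lemma \ref{lem:infinity}
there is a number $s(B,A)$ with
$$
\Lim\,\tilde\alpha_n(B)^*\alpha_n(A)=s(B,A)\one .
$$
Likewise $\Lim\tilde\alpha_n(B^*B)$ is a scalar, and its expectation in
$\tilde\Omega$ shows that this scalar is $\|B\tilde\Omega\|^2$. Taking
expectations in $\Omega$ and using the Cauchy-Schwarz inequality, we get
$$
|s(B,A)|^2\leq
\Lim\,\|\tilde\alpha_n(B)\Omega\|^2\,\|\alpha_n(A)\Omega\|^2
=\|B\tilde\Omega\|^2\,\|A\Omega\|^2 .
$$
As $s$ is sesquilinear and the vacua are cyclic, there is a unique
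bounded operator $W$ with
\begin{equation}
\label{eq:W}
\Lim\,\tilde\alpha_n(B)^*\alpha_n(A)
=\langle B\tilde\Omega,WA\Omega\rangle\,\one
\qquad(A\in\A_\loc,\ B\in\tilde\A_\loc).
\end{equation}
The adjoint of this equation shows that {\it exchanging the two models
replaces $W$ by $W^*$}. Since $\tilde U(\tau^n)$ fixes $\tilde\Omega$,
the expectation of the left side of (\ref{eq:W}) in $\tilde\Omega$ is
$\langle B\tilde\Omega,\gamma(A)\tilde\Omega\rangle$. Therefore
\begin{equation}
\label{eq:Wgamma}
WA\Omega=\gamma(A)\tilde\Omega\qquad(A\in\A_\loc).
\end{equation}
In particular $W\Omega=\tilde\Omega$ and, exchanging the models,
$W^*\tilde\Omega=\Omega$.

\medskip\noindent
{\it Step 2: $W$ is unitary and matches the algebras along $H$.}
Given $\O\in\D$, take $\O_1$ from Lemma \ref{lem:split} applied to
$\tilde\A$. For $A\in\A(\O)$ and $C\in\A(\O_1)$ the lemma gives
$\gamma(AC)=\Lim\gamma_n(A)\gamma_n(C)=\gamma(A)\gamma(C)$. So by
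(\ref{eq:Wgamma}),
$$
WAC\Omega=\gamma(A)\gamma(C)\tilde\Omega=\gamma(A)WC\Omega .
$$
The vectors $C\Omega$ are dense by (6), whence
\begin{equation}
\label{eq:intertwine}
WA=\gamma(A)W\qquad(A\in\A_\loc).
\end{equation}
Applying this to $A^*$ and taking adjoints gives $W^*\gamma(A)=AW^*$, so
$$
W^*WA\Omega=W^*\gamma(A)\tilde\Omega=AW^*\tilde\Omega=A\Omega .
$$
Thus $W^*W=\one$ and, exchanging the models, $WW^*=\one$. Now
(\ref{eq:intertwine}) yields $W\A(\O)W^*\subset\tilde\A(\O)$, and one
more exchange yields the opposite inclusion. We have found a unitary $W$
with
\begin{equation}
\label{eq:alongH}
W\Omega=\tilde\Omega,\qquad W\A(\O)W^*=\tilde\A(\O)\quad(\O\in\D).
\end{equation}

\medskip\noindent
{\it Step 3: from $H$ to spacetime.}
Consider the wedges $\W=\{x_j-c>|x_0|\}$ with $1\leq j\leq d$ and
$c\in\{0,1\}$. For $r>1$ the set $\W\cap\{|x_0|+|{\mathbf x}|<r\}$
belongs to $\D$, its base being the convex set
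$\{x_j>c,\ |{\mathbf x}|<r\}\subset H$. Every double-cone in $\W$ lies
in one of these sets, so (\ref{eq:alongH}) gives
$W\A(\W)W^*=\tilde\A(\W)$. Since also $W\Omega=\tilde\Omega$, the
unitary $W$ intertwines the modular operators of these two algebras. By
(7), the closed subgroup
$$
G:=\{g:\ WU(g)W^*=\tilde U(g)\}
$$
contains the boosts of $\W$. Its Lie algebra therefore contains the
vector fields $M_{j,c}=(x_j-c)\partial_0+x_0\partial_j$, and with them
$$
M_{j,0}-M_{j,1}=\partial_0,\qquad
[\partial_0,M_{j,0}]=\partial_j,\qquad
[M_{j,0},M_{k,0}]=x_j\partial_k-x_k\partial_j .
$$
So $G$ is the whole connected Poincar\'e group. Every double-cone has
the form $g\O$ with $g\in G$ and $\O\in\D$, and by covariance
$$
W\A(g\O)W^*=\tilde U(g)\,W\A(\O)W^*\,\tilde U(g)^*=\tilde\A(g\O).
$$
This completes the proof.
\end{proof}

The proof never uses that the translations $\tau^n$ are powers of a
single one. Hence $H^+$ may be replaced by {\it any subset of $H$
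containing arbitrarily large balls}, for instance an arbitrarily narrow
open cone. Indeed, such a set contains a ball of radius $n$ with center
${\mathbf y}_n$, where $|{\mathbf y}_n|\geq n$. Both Lemma
\ref{lem:infinity} and (\ref{eq:far}) then hold with the translation by
${\mathbf y}_n$ in place of $\tau^n$.

\section{The conformal case}
\label{sec:conformal}

A {\bf M\"obius covariant net} $(\A,U)$ assigns von Neumann algebras to
the open, nonempty, nondense intervals of $S^1=\RR\cup\{\infty\}$. It
satisfies the analogues of (1)--(5), with ${\rm PSL}(2,\RR)$ as symmetry
group and disjointness in place of spacelike separation. We use the
following standard consequences \cite{BGL,FrG,FrJ,GL}.
\begin{itemize}
\item Each $\A(I)$ is a factor, and $\A(I)'=\A(S^1\setminus\overline I)$.
\item The vacuum is cyclic and separating for $\A(I)$. The modular group
is the image under $U$ of the one-parameter group fixing the endpoints
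of $I$, in a model independent parametrization.
\item If $I$ is covered by intervals $I_\lambda$, then
$\A(I)\subset\bigvee_\lambda\A(I_\lambda)$.
\end{itemize}
The net is called {\bf split} if (8) holds for intervals.

\begin{theorem}[Weiner]
For two M\"obius covariant nets $(\A,U)$ and $(\tilde\A,\tilde U)$, at
least one of which is split, the following are equivalent.
\begin{itemize}
\item[(i)] Some unitary carries $U$ to $\tilde U$ and each $\A(I)$ onto
$\tilde\A(I)$.
\item[(ii)] Some unitary carries each $\A(I)$ onto $\tilde\A(I)$.
\item[(iii)] There are an interval $I_0$ and a unitary carrying $\A(I)$
onto $\tilde\A(I)$ for all $I\subset I_0$.
\item[(iv)] Some unitary carries $\A(j,k)$ onto $\tilde\A(j,k)$ for all
$j<k$ in $\NN$.
\end{itemize}
\end{theorem}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial. If
$V$ is as in (iii) and $g$ maps $(0,\infty)$ onto $I_0$, then
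$\tilde U(g)^*VU(g)$ is as in (iv).

Assume (iv), with the unitary equal to $\one$ and, say, $\A$ split. Let
$\D$ be the family of bounded intervals of $\RR$ with integer endpoints,
and let $\tau(x)=x+1$. Then (\ref{eq:far}) holds, and we define
$\gamma_n$ as before. An element of $\A_\loc'$ commutes with the factor
$\A(0,\infty)$ and with its commutant $\A(-\infty,0)$, so it is a
scalar. The same goes for $\tilde\A$, and thus Lemma \ref{lem:infinity}
holds for both nets. For $\O=(j,k)$ and $\O_1=(k+1,k+2)$ there is a type
I factor $\R$ between $\A(\O)$ and $\A(\O_1)'$. For large $n$ the factor
$\gamma_n(\R)$ lies between $\tilde\A(\O)$ and $\tilde\A(\O_1)'$, so
Lemma \ref{lem:split} holds for both nets too.

Steps 1 and 2 now apply word for word and give a unitary $W$ satisfying
(\ref{eq:alongH}). It intertwines the modular groups of the intervals
$(0,1)$, $(0,2)$ and $(1,2)$. The corresponding one-parameter groups are
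generated by $x(x-1)\partial_x$, $x(x-2)\partial_x$ and
$(x-1)(x-2)\partial_x$, which span the Lie algebra of
${\rm PSL}(2,\RR)$. Hence $W$ intertwines $U$ and $\tilde U$. As the
group is transitive on intervals, (i) follows by covariance.
\end{proof}

\end{document}
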